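# TUNNEL NUMBER AND BRIDGE NUMBER OF ALTERNATING LINKS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The tunnel number $t(L)$ of a link $L$, its bridge number $b(L)$ and the Heegaard genus $g(L)$ of its exterior satisfy $g(L)\le t(L)+1\le b(L)$. Torus knots show that $b$ cannot in general be bounded in terms of $t$. Alternating knots are better behaved. Building on work of Shimokawa [13], Lackenby [7] proved that those with tunnel number one are the two-bridge knots and certain Montesinos knots with three tangles. So they have bridge number at most three, and their diagrams grow from boundedly many pieces by adding one crossing at a time. He later asked whether tunnel number and bridge number can be detected, or at least estimated, from an alternating diagram [8]. There are diagrammatic upper bounds ([1], [3]) and computations up to twelve crossings [6]. But we know of no earlier bound on $b$ in terms of $t$ for alternating knots, even when $t=2$.

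In this paper, we extend these two consequences of Lackenby's theorem to every tunnel number and to links, with a linear bound.

**Definition.** A set of regions of a reduced diagram $D$ *percolates* if every region can be obtained from it by repeating the following step: when three of the regions at a crossing are present, add the fourth. The least size of a percolating set is denoted $p(D)$.

**Theorem 1.** *There is a universal constant $C$ such that every alternating link $L$ satisfies*
$$t(L)+1\ \le\ b(L)\ \le\ C\,g(L)\ \le\ C\,(t(L)+1).$$
*If $L$ is prime and non-split, then it has a reduced alternating diagram $D$ with*
$$b(L)\le 2p(D)-4\qquad\text{and}\qquad p(D)\le C\,g(L).$$
*Moreover, if $L$ is non-split and has a bridge surface of genus $\gamma$ meeting it in $2k$ points, then $g(L)$ may be replaced by $\gamma+k$ in the bounds $b(L)\le Cg(L)$ and $p(D)\le Cg(L)$.*

Here a bridge surface splits $S^3$ into two handlebodies, each meeting $L$ in bridge arcs and core loops. The Heegaard surfaces of the exterior are the case $k=0$.

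Thus, for prime alternating links, Heegaard genus, tunnel number and bridge number all agree up to a bounded factor with the least value of $p(D)$ over the reduced alternating diagrams. This answers the estimation form of Lackenby's question for these invariants.

Linear growth is optimal, but we do not obtain the best constant. The connected sum of $n$ copies of $8_5$ has bridge number $2n+1$ and tunnel number $n$ ([11], [12]). We conjecture that $b\le 2t+1$ for all alternating links, and we have not proved this. For knots with $t=1$, the list in [7] is more precise than Theorem 1. We do not use it.

We now explain why $b(L)\le 2p(D)-4$. A diagram with $c$ crossings has $c+2$ regions and $2c$ edges. At each of the $c+2-p(D)$ percolation steps, the two edges between the three old regions determine the other two edges at that crossing, one by continuing an overpass and one by a Wirtinger move. So the remaining $2p(D)-4$ edges generate the diagram by Wirtinger moves. By [3], this bounds the bridge number.

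The other inequalities come from studying covers of the exterior $M$. Fix points $u$ and $v$ above and below the diagram. Each region gives an arc from $u$ to $v$. The arcs of the two regions beside an edge $e$ form a meridian $\mu_e$ based at $v$. Given a set $A$ of regions, call $e$ *coloured* if both these regions are in $A$.

**Definition.** A connected cover $\hat M\to M$, with points $\hat u,\hat v$ over $u,v$, is *$A$-rigid* if

(i) the arcs of the regions in $A$ lift to arcs from $\hat u$ to $\hat v$;

(ii) for any coloured edges $e,e'$ on different underpasses, $\hat v$ is the only point over $v$ at which both $\mu_e$ and $\mu_{e'}$ lift to closed loops.

From now on, $D$ is a prime (hence connected and reduced) alternating diagram of $L$ with at least three crossings. All constants implied by $O(\cdot)$ are universal. Generalised bridge surfaces are recalled in §4. A bridge surface as in Theorem 1 is one, with complexity $4\gamma+2k-4$.

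**Theorem 2.** *If $L$ has a generalised bridge surface of complexity $x$, then there is a set $A$ of $O(x+1)$ regions such that every $A$-rigid cover has degree one.*

**Theorem 3.** *Let $A$ be a set of at least three regions, each adjacent to another in $A$, such that every component of $L$ has a coloured edge. Then either there is an $A$-rigid cover of degree greater than one, or flypes take $D$ to a diagram $D'$ with $p(D')\le 17|A|$.*

Theorem 1 follows from these. Enlarging the set in Theorem 2 so that Theorem 3 applies gives $p(D')=O(x+1+|L|)$, where $|L|$ is the number of components. For a bridge surface, $|L|\le 2\gamma+k$. This deals with prime links, the unknot and the Hopf link being trivial cases. A non-split composite alternating link has alternating prime factors $L_i$ [10]. By Theorem 7(b) below, they have generalised bridge surfaces with $\sum(x_i+1+|L_i|)\le x+1+|L|$, and $b(L)\le\sum b(L_i)$. Finally, $b$ and $g$ are additive under split union, the latter by Haken's lemma.

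In §2, we enlarge $A$ to a set with good local properties. In §3, we prove Theorem 3 by a curvature count in the Dehn complex. In §4, we recall the thin position of Taylor and Tomova. In §5, we show that each handle of a thin splitting can be compressed at a place where the surface is well supplied with punctures. As in [7], this combines Menasco's analysis of surfaces [10] with a minimax argument of the kind used by Rubinstein, Thompson [17], Stocking [14] and Bachman [2]. In §6, we show that each handle then costs a bounded number of regions, which proves Theorem 2.

## 2. Saturated sets of regions

Let $Q$ be the planar graph dual to $D$. Its vertices are the regions, and its faces are quadrilaterals, one for each crossing. It is bipartite, and it is simple because $D$ is prime. Write $Q[Y]$ for the subgraph induced by a set $Y$ of regions. A *gate* is a region outside $Y$ with exactly two neighbours in $Y$.

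**Definition.** The set $Y$ is *saturated* if

(Y0) every component of $L$ has an edge with both its regions in $Y$;

(Y1) a face of $Q$ with two opposite vertices in $Y$ has all four in $Y$;

(Y2) a region outside $Y$ has at most two neighbours in $Y$, and the two neighbours of a gate lie on a common cycle of $Q[Y]$;

(Y3) no two gates are adjacent.

**Lemma 4.** *Let $A$ be as in Theorem 3. After some flypes, supported away from the arcs of $A$, there is a saturated set $Y\supset A$ that is obtained by percolation steps from at most $17|A|$ regions. The flypes change neither $Q[A]$ nor the faces of $Q$ with all their vertices in $A$.*

*Proof.* Start with $Y=A$. Let $\delta$ be twice the number of vertices of $Q[Y]$ minus its number of edges. Define the *excess* of a complementary region $\Delta$ of $Q[Y]$ to be its boundary length minus $4\chi(\Delta)$. Excesses are even and non-negative, and their sum is $2\delta-8$. So the number $\lambda$ of complementary regions with positive excess is at most $\delta$. Let $\beta$ be the number of blocks of $Q[Y]$ plus three times its number of components. Set
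$$\Psi=2\delta-\lambda+\beta\ge 0 .$$
Initially, $\Psi\le 8|A|$.

Suppose we add a region with $d\ge2$ neighbours in $Y$. Then $\beta$ does not increase, and it decreases if the neighbours do not lie in one block. If $d=2$, then $\delta$ and the total excess are unchanged, so $\lambda$ does not decrease. If $d\ge3$, then $\delta$ decreases and $\lambda$ decreases by at most one. So $\Psi$ never increases.

Perform percolation steps whenever possible. If (Y2) fails, add the offending region. If (Y3) fails, add both gates, the second of which then has three neighbours. In each case, $\Psi$ decreases.

Suppose that only (Y1) fails, at a face $f$ with vertices $w,r,w',r'$, where $w,w'\in Y$ and $r,r'\notin Y$. Then $r$ and $r'$ are gates. Adding them would divide a complementary region into $f$ and two other pieces. If both these pieces have positive excess, add $r$ and $r'$. This increases $\lambda$, and so decreases $\Psi$.

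Otherwise, one piece is a disc bounded by a 4-cycle, say $w,r,w',y$ with $y\in Y$. It is a two-string tangle with no region of $Y$ in its interior. Flype this tangle, moving the crossing $f$ to its other side. This does not affect $Q[Y]$ or any face with all its vertices in $Y$. The new crossing meets $w$, $y$ and $w'$, so a percolation step is now possible.

Since $Y$ grows at each stage, the process ends with a saturated set. At most $16|A|$ regions have been added other than by percolation. $\square$

## 3. Diagrams in the Dehn complex

The aim of this section is to prove Theorem 3. Fix a saturated set $Y$. In this section, colouring refers to $Y$.

The *Dehn complex* $X$ is a spine of $M$ with vertices $u$ and $v$, an edge for each region and a square for each crossing. The link of each vertex is $Q$. Indeed, an edge of $D$ gives a corner at $u$ of the square where it passes under, and a corner at $v$ of the square where it passes over. So $X$ is non-positively curved ([18], [4]). We label the edges of the universal cover $\tilde X$ by regions.

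Each component of the preimage of $\partial M$ projects to a convex plane $\Pi\subset\tilde X$, which we call a *flat*. The link of a vertex in $\Pi$ is the boundary of a face of $Q$. The meridian $m$ of $\Pi$ translates it along the diagonal of a square. Each square lies in two flats, one for each diagonal.

The cylinder $\Pi/\langle m\rangle$ is a chain of 2-cycles $\mu_e$, one for each edge $e$ that we meet as we run along the link. Consecutive 2-cycles share a vertex and together bound a square. The link of the shared vertex is the face of $Q$ at the crossing between the two edges.

Let $X_Y$ be the union of the edges in $Y$ and the squares that they bound. Let $\tilde Y$ be a component of its preimage in $\tilde X$, and let $H$ be the stabiliser of $\tilde Y$.

The two neighbours in $Y$ of a gate $r$ divide its other neighbours into two intervals. A walk $s,r,s'$ *traverses* $r$ if $s$ and $s'$ lie in different intervals.

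**Lemma 5.** (a) *Suppose that two squares of $\tilde X$ share an edge $r\notin Y$. Let their adjacent edges be $w_1,w_2\in Y$ at one end of $r$, and $s_1,s_2$ at the other. Then $r$ is a gate, and $s_1,r,s_2$ traverses it.*

(b) *No gate is traversed by a 4-cycle, or by a cycle disjoint from $Y$.*

*Proof.* (a) We have $w_1\ne w_2$, and $s_i\notin Y$ by (Y1). Since $D$ alternates, each $s_i$ follows $w_i$ in the same direction around $r$.

(b) A path in $Q[Y]$ between the neighbours of the gate extends through the gate to a cycle that separates the two intervals. By (Y2), the path may be chosen to avoid any given vertex other than its ends. $\square$

**Lemma 6.** *Let $\Pi,\Pi_1,\Pi_2$ be flats with meridians $m,m_1,m_2$.*

(a) *$\Pi\cap\tilde Y$ is connected or empty.*

(b) *If $m\in H$, then $\Pi\cap\tilde Y$ is non-empty. Its image in $\Pi/\langle m\rangle$ consists of consecutive coloured 2-cycles and the squares between them.*

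(c) *If $m_1,m_2\in H$ and $\Pi_1\cap\Pi_2\neq\emptyset$, then $\Pi_1\cap\Pi_2\cap\tilde Y\ne\emptyset$.*

*Proof.* The second sentence of (b) follows from the first and from (a). For the image is connected and contains an essential loop, so it contains a whole 2-cycle. By (Y1), if it then contains one edge of the next 2-cycle, it contains both.

If one of the remaining claims fails, we obtain a diagram $R$, in the sense of [9], of the following kind.

- In (a), $R$ is a disc bounded by paths in $\tilde Y$ and $\Pi$ that join different components of $\Pi\cap\tilde Y$.
- In (b), $R$ is an annulus in $\tilde X/\langle m\rangle$ between essential loops in $\tilde Y/\langle m\rangle$ and $\Pi/\langle m\rangle$.
- In (c), $R$ is a triangle with sides in $\tilde Y$, $\Pi_1$ and $\Pi_2$.

We speak of the *$Y$-side* and the *flat sides* of $R$. Choose $R$ with as few squares as possible, so that it is reduced. We may take it to be a surface, since at a singular point we can discard part of it and retain a diagram of the same kind. Subject to this, minimise the number of interior edges, and then maximise the length of the $Y$-side. Then the following hold.

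(1) No square with an edge on a side lies in the subcomplex containing that side. Otherwise, we could push the side across it.

(2) An edge that meets the $Y$-side, but is not part of it, has label outside $Y$. Otherwise, we could cut $R$ open along the edge, or add the edge to the $Y$-side.

A vertex of $R$ meeting $d$ corners of squares determines a non-backtracking walk of length $d$ in $Q$. Give it curvature $4-d$ if it is interior, and $2-d$ otherwise. The total curvature is $4\chi(R)$.

Consider a vertex in the interior of the $Y$-side with $d=2$. By (2) and Lemma 5(a), its middle edge is a gate, which is traversed by the walk at the other end of that edge. Transfer one unit of curvature to that other end. Let $j$ be the number of units that a vertex receives, and let $\kappa$ be its new curvature. By (Y3), these units arrive at non-consecutive positions of its walk.

*Interior vertices have $\kappa\le0$.* We have $j\le d/2$, which suffices for $d\ge 8$. By Lemma 5(b), $j=0$ when $d=4$, and $j\le2$ when $d=6$.

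*Vertices in the interior of a flat side have $\kappa\le 0$, and $\kappa<0$ if $d$ is odd.* The walk begins and ends on a face of $Q$. By (1), its first and last steps are not edges of that face. So $d\ge2$. If $d\le3$, the walk extends along the face to a 4-cycle, and so $j=0$. If $d\ge4$, use $j\le\lfloor d/2\rfloor$.

*Vertices in the interior of the $Y$-side have $\kappa=1$ if $d=1$, and $\kappa\le-1$ otherwise.* For $d=2$, this is the effect of the transfer. For $d\ge3$, the positions next to the ends of the walk receive nothing, so $j\le d-3$. By (1) and (Y1), no two consecutive vertices of this kind have $d=1$. Hence their total curvature is at most $0$ if the $Y$-side is a loop. It is at most $1$ if the $Y$-side is an arc, with equality only if the first and last of them have $d=1$.

*A vertex where two sides meet has $\kappa\le1$.* Equality requires either $d=1$, or $d=2$ and $j=1$. The latter is impossible at an end of the $Y$-side.

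In (a), the total is therefore at most $3$, rather than $4$. In (b), the flat side contains edges of both checkerboard colours, so it has a vertex with $d$ odd. The total is negative, rather than $0$. This proves (a) and (b).

In (c), the total is at most $4$, so all these estimates are equalities. Let $r$ be the first edge of a flat side, starting from the $Y$-side. The square of $R$ containing $r$ has two edges on the $Y$-side. Let $s$ be its fourth edge. By (b), $r$ also lies in a square of the flat which has two edges in $\tilde Y$, and some fourth edge $s'$. These two squares are distinct, by (1). So $r$ is a gate, traversed by $s,r,s'$.

Suppose that the far end of $r$ is in the interior of the flat side. Its walk begins $r,s$. Since $\kappa=0$ there, $d$ is even. If $d=2$, the walk extends through $s'$ to a 4-cycle that traverses $r$, which is impossible. If $d\ge4$, then $j\le(d-2)/2$ because $s$ is not a gate, and so $\kappa<0$.

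Thus each flat side is a single edge, labelled by a gate. Equality at the vertex where they meet now gives two adjacent gates, contradicting (Y3). $\square$

*Proof of Theorem 3.* Apply Lemma 4, and let $\hat M$ be the cover corresponding to $H$, with $\hat u,\hat v$ the images of the vertices of $\tilde Y$. If it has degree one, then $\tilde Y$ contains every vertex. By Lemma 6(b), it then contains every flat. So $Y$ contains every region, and $p(D')\le17|A|$.

It remains to show that $\hat M$ is $A$-rigid. By the last sentence of Lemma 4, we may check this in the flyped diagram. Condition (i) is clear. For (ii), we have a vertex $z$ of $\tilde X$ lying in distinct flats $\Pi_1,\Pi_2$ with meridians in $H$. In each of the two cylinders, $z$ lies on a coloured 2-cycle. We must show that $z\in\tilde Y$.

Suppose not. By Lemma 6(c) and convexity, there is a geodesic edge path in $\Pi_1\cap\Pi_2$ from $\tilde Y$ to $z$. Let $r$ be the edge that follows its last vertex in $\tilde Y$, and let $z'$ be the far end of $r$. By Lemma 6(b), $r$ lies in a square of $\Pi_i$ with edges $r,w_i,y_i,s_i$, where $w_i,y_i\in Y$. These two squares are distinct, since the pair $w_i,y_i$ determines the meridional diagonal, and hence the flat. So $r$ is a gate, and its neighbours occur in the cyclic order
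$$w_1,\ s_1,\ \dots,\ w_2,\ s_2,\ \dots$$
The link of $z'$ in $\Pi_i$ is the face $f_i$ of $Q$ that comes next after the edge $rs_i$.

If $z'\ne z$, the next edge of the path gives a vertex $\rho\ne r$ of both $f_1$ and $f_2$. These faces are on opposite sides of every cycle used in Lemma 5(b). So $\rho$ lies on all these cycles, and hence is $w_1$ or $w_2$. But $f_1$ does not contain $w_1$, and $f_2$ does not contain $w_2$.

So $z'=z$, and therefore the edge of $f_i$ opposite $rs_i$ is coloured. By (Y2), $f_1$ contains $w_2$ and $f_2$ contains $w_1$. By (Y3), $s_i$ is not a gate, so the remaining vertex of $f_i$ is $y_i$. The edges of $D$ dual to $rw_1$, $s_1y_1$, $rw_2$ and $s_2y_2$ now form a whole component of $L$. None of them is coloured, contradicting (Y0). $\square$

## 4. Generalised bridge surfaces

From now on, surfaces are closed and transverse to $L$, and isotopies preserve $L$ unless we say otherwise. A *disc* for a surface has its boundary on the surface, has interior disjoint from it, and meets $L$ at most once. It is *essential* if it is not parallel into the surface. We allow compressions along all discs, essential or not.

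A *trivial ball* meets $L$ in the empty set or in one unknotted arc. Its boundary is a *trivial sphere*. By [10], every sphere with at most two punctures bounds a unique trivial ball. If a connected surface lies in no trivial ball, then an inessential compression merely isotopes it and splits off a trivial sphere.

A *generalised bridge surface* is what is called an oriented multiple v.p.-bridge surface in [15]. It consists of disjoint transversely oriented *thick* and *thin* surfaces, which cut $(S^3,L)$ into compression bodies. These meet $L$ in vertical arcs, bridge arcs, ghost arcs and core loops. Each thick surface $F$ is the positive boundary of a lower compression body $W$ and an upper one $W'$. We call $W\cup W'$ a *slab*. Each thin surface is in the negative boundary of one lower and one upper compression body.

Set $x(\Sigma)=|\Sigma\cap L|-2\chi(\Sigma)$, where the Euler characteristic is that of the closed surface. The *complexity* $x$ is the sum of this over the thick surfaces, minus its sum over the thin ones. In the notation of [16], $x=\mathrm{net}\chi+2\,\mathrm{netext}$.

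**Theorem 7** (Taylor and Tomova [15, Main Theorem], [16]). *Suppose that a non-trivial, non-split link has a generalised bridge surface of complexity $x$.*

(a) *If the link is prime, it has one of complexity at most $x$ with the following properties. The thin surfaces are essential and have no essential discs. Each compression body contains an essential disc for its positive boundary. Within a slab, essential discs on opposite sides of the thick surface have intersecting boundaries.*

(b) *If its prime factors are $L_1,\dots,L_n$, they have generalised bridge surfaces whose complexities sum to at most $x-2(n-1)$.*

Fix a surface as in (a). For any surface, let $x'$ be the sum of $x(\Sigma)+1$ over its components $\Sigma$ other than trivial spheres. Each term is positive, and each essential compression reduces $x'$. Hence at most $j(F)=x'(F)-x'(\partial_-W)$ essential compressions take $F$ to $\partial_-W$. Since the slabs are arranged in a tree, there is one more thick surface than thin surface. Therefore
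$$j(F)\ge1,\qquad \sum_F j(F)= x+1. \tag{$*$}$$

The next lemma is a form of the Haken and Casson–Gordon lemmas ([5], [15, §7]). We include the usual proof. The lemma also holds with the two sides exchanged.

**Lemma 8.** *Let $\Sigma$ be a component, other than a trivial sphere, of a surface obtained from $F$ by one or more essential compressions on the lower side. Then $\Sigma$ has no essential disc on its upper side. Neither $\Sigma$ nor $F$ lies in a trivial ball.*

*Proof.* In each of our compression bodies, the negative boundary has no essential disc, and every sphere with at most two punctures bounds a trivial ball. After surgery along the thin surfaces, this deals with $F$.

The surface $\Sigma$ is the positive boundary of a smaller compression body in $W$. Removing this from the slab leaves a manifold $N$ that $F$ again splits into two compression bodies. Let $P$ be an essential upper disc for $\Sigma$, or the boundary of a trivial ball containing $\Sigma$. After surgery along the thin surfaces, we may assume that $P\subset N$.

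Sweep out $N$ by copies $F_\tau$ of $F$. If every curve of $P\cap F_\tau$ were inessential in $F_\tau-L$, we could surger $P$ into the compression bodies, which is impossible. So at each regular level there is an essential curve, and an innermost one on $P$ gives an essential disc for $F_\tau$.

Near the upper spine, this disc is upper. Near the lower spine it is lower, unless $P$ misses the edges of that spine, in which case it is upper and disjoint from a lower essential disc. The curves just before and just after a critical level can be made disjoint. So $F$ has disjoint essential discs on opposite sides, contrary to Theorem 7(a). $\square$

## 5. Standard surfaces

We use Menasco's picture [10], as in [7, §3]. There is a bubble at each crossing, whose vertical axis is the *crossing arc*. The upper and lower hemispheres, together with the rest of the projection sphere, form spheres $S_+$ and $S_-$. These bound balls $P_+$ and $P_-$.

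The *weight* of a surface is its number of intersections with the crossing arcs. A surface is *standard* if it meets the bubbles in saddles and meets $P_\pm$ in discs. It is then determined by its curves in $S_\pm$. Saddles and punctures divide these curves into *arcs* in the regions, each lying on one curve of $S_+$ and one of $S_-$. We also allow a curve to lie in a single region. A surface in general position can be *capped*, that is, compressed in $P_\pm$ to the standard surface with the same curves.

At a bubble with $k$ saddles, numbered from the top, take a segment in $S_+$ running across the overpass. It meets the curves in points $a_k,\dots,a_1,b_1,\dots,b_k$, where $a_i$ and $b_i$ are on the $i$th saddle.

**Definition.** A *return* is a pair of consecutive points on such a segment that lie on the same curve of $S_+$. Two returns *interlock* if they are on the same curve and their four points are distinct and alternate along it. A curve of $S_-$ is *sparse* if it meets a saddle and has at most one puncture. The number of sparse curves of $\Sigma$ is denoted $z(\Sigma)$.

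Each return $r$ has a *repair*, which produces a standard surface $r\Sigma$ of smaller weight.

- If $r$ involves two saddles, there is a half-disc through $P_+$ joining $\Sigma$ to the crossing arc between them. Push $\Sigma$ across it, and cap. This cancels the two saddles.
- If $r=\{a_1,b_1\}$, there is a disc for $\Sigma$ that meets the overpass once and misses the crossing arcs. Compress along it, and slide one of the new punctures over the crossing. This replaces the top saddle by two punctures.

Part (a) of the following lemma is essentially due to Menasco [10].

**Lemma 9.** (a) *If $z(\Sigma)\ge1$, there is a return.*

(b) *If $z(\Sigma)\ge5$, any two returns are joined by a sequence of returns in which consecutive terms do not interlock.*

*Proof.* Let $\omega$ be a sparse curve. We form a loop $\omega^\circ$ in $S_+$ that shadows it. Where $\omega$ passes the $i$th saddle of a bubble, $\omega^\circ$ runs over the bubble, beside the segment between $a_i$ and $b_i$. Between saddles, $\omega^\circ$ runs alongside $\omega$, which is there part of a curve of $S_+$.

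Since $D$ alternates, the overpasses at the two ends of an arc joining two saddles lie on opposite sides of that arc. So $\omega^\circ$ crosses such an arc exactly once. We let it cross the stretch containing the puncture, if there is one, either once or twice, as is needed.

Say that $\omega^\circ$ *turns* when it crosses the same curve of $S_+$ twice in succession. Every turn occurs at a return, except perhaps one at the puncture. But $\omega^\circ$ defines a non-empty closed walk in the tree dual to the curves of $S_+$, so it turns at least twice. This proves (a).

Suppose that the conclusion of (b) fails. Returns on different curves, or on the same side of one curve, do not interlock. So all returns lie on a single curve $\zeta$, some on its inside and some on its outside, and every inside return interlocks with every outside one.

Split $\zeta$ into two curves by surgery along an outside return. This eliminates all turns at inside returns and creates no new turns. So $\omega^\circ$ must turn at an outside return. Similarly, it turns at an inside return. Hence it has two successive turns at returns of opposite kinds.

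Between these turns, the walk in the tree is reduced, so the two turns share a crossing of $\zeta$. The two returns have no point in common. Therefore $\omega$ contains a sub-arc of $\zeta$ that joins a point of an inside return to a point of an outside one, passing no other bubble. The points of the returns form four blocks along $\zeta$, so there are at most four such sub-arcs. Thus $z(\Sigma)\le4$. $\square$

**Lemma 10.** *Suppose that no component of $\Sigma$ lies in a trivial ball, and that a repair involves no essential compression. Let $\Sigma'$ be the result, with trivial spheres deleted. Then there is an isotopy from $\Sigma$ to $\Sigma'$ under which each curve of $S_-$ does one of two things. Either it is sparse and disappears, or it survives, meaning that part of it is fixed and lies on a unique new curve. If $q$ curves disappear, then $z(\Sigma')\le z(\Sigma)-q$.*

*Proof.* In the first kind of repair, the push attaches bands to the discs in $P_-$. Capping then replaces some unpunctured discs of the surface. Of the boundary curves of each piece in $P_-$, at most one is not discarded. So a surviving curve lies on a unique new curve and keeps its punctures, and a disappearing curve has no punctures.

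In the second kind, curves of $S_-$ only gain punctures, and the discarded disc contains just one of the old punctures. In both cases, every new curve comes from a surviving one. $\square$

Now fix a slab, and assume that

(†) no component of $\partial_-W$ is isotopic to a component of $\partial_-W'$.

Let $\Sigma_*$ be either $F$ or a surface as in Lemma 8. Label its two sides lower and upper. We carry along these labels on the complementary regions of all the surfaces below.

Let $\mathcal K$ be the set of standard surfaces obtained from $\Sigma_*$ by isotopies, compressions, and insertion or deletion of trivial spheres whose balls contain no other component. A member of $\mathcal K$ is *neutral* if no essential compression is used. Otherwise, by Lemma 8, all the essential compressions are on one side, and we call it *lower* or *upper* accordingly.

These types are mutually exclusive. Neutral surfaces are distinguished by $x'$. In a surface that was both lower and upper, any component other than a trivial sphere would have no essential disc, and so would contradict (†). If there is no such component, then deleting the spheres leaves all of $S^3$ labelled upper in the one case, and lower in the other.

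Make $\mathcal K$ into a graph, by joining two members that differ by one of the following moves.

(M1) *Band move:* surgery of the curves along an arc in the projection sphere that misses the bubbles and crosses $L$ at most once.

(M2) Insertion or deletion of a trivial sphere, as above.

(M3) *Slide:* a puncture moves along $L$ past the end of a crossing arc, creating or removing a saddle.

A band move that misses $L$ splits or merges curves in each of $S_+$ and $S_-$. It is a compression if it splits in both, the inverse of one if it merges in both, and an isotopy otherwise. A band move that crosses $L$ is a compression if it splits in both. Otherwise, the old surface is recovered from the new one by compressions. So, of two adjacent vertices, one is obtained from the other by the operations that define $\mathcal K$. In particular, *a lower vertex is never adjacent to an upper one.*

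An isotopy gives, after capping, a walk in $\mathcal K$ with the same maximal weight. Here, a tangency with a crossing arc is realised by inserting or deleting a small sphere, together with band moves. A compression along a disc that misses the crossing arcs gives a walk of constant weight. To see this, shrink the disc until it lies in $P_+$ or is a small meridian disc of $L$.

Let $\mathcal K_{<s}$ be the subgraph spanned by the vertices of weight less than $s$.

**Lemma 11.** *Let $\Sigma\in\mathcal K$ have weight $s$.*

(a) *If $z(\Sigma)\ge5$, then all its repairs lie in one component $\Sigma^\downarrow$ of $\mathcal K_{<s}$.*

(b) *Suppose that $z(\Sigma)\ge7$, and that $\Sigma'$ is adjacent to $\Sigma$. If $\Sigma'$ has smaller weight, then $\Sigma'\in\Sigma^\downarrow$. If it has weight $s$, then $\Sigma'^\downarrow=\Sigma^\downarrow$.*

*Proof.* (a) By Lemma 9(b), it suffices to consider two returns $r,r'$ that do not interlock. If they involve the same two saddles, their repairs agree. Otherwise, the discs used in the two repairs can be made disjoint, except that two half-discs may touch at one point of a crossing arc.

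First perform whichever compressions the two repairs require. Each repair is then a push across a half-disc. If the half-discs are disjoint, each pushed surface can be pushed across the other half-disc. If they touch, the two pushes are the two ways of straightening a zigzag. In both cases, the results are isotopic through surfaces of weight less than $s$, as in [17]. The compression required by $r'$ misses the crossing arcs and can be performed after the push for $r$, and vice versa. So $r\Sigma$ and $r'\Sigma$ are joined in $\mathcal K_{<s}$.

(b) A band move changes $z$ by at most two. One of the two surfaces has its curves in $S_+$ obtained from those of the other by splitting. It has a return, by Lemma 9(a), and this is also a return of the other surface. The two repaired surfaces differ by a band move.

For (M2), take any return of the surface that has the extra sphere. If the return is not on that sphere, its repair commutes with the deletion. If it is, the repair produces only trivial spheres, which can be deleted.

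Finally, suppose that a slide removes a saddle of $\Sigma$. If the slide is along an overpass, the two sides of this saddle form a return, whose repair is $\Sigma'$ together with a trivial sphere. If the slide is along an underpass, then $\Sigma$ has the same curves in $S_+$ as $\Sigma'$, up to sliding a puncture and adding one small curve. A return of $\Sigma'$ is then a return of $\Sigma$, and its repair commutes with the slide. $\square$

**Proposition 12.** *Suppose that $\Sigma_*$ has an essential lower disc. Suppose also that either $\Sigma_*=F$, or $\Sigma_*$ is isotopic to a standard surface with $z=0$. Then there is a neutral surface with $z\le8$ that is taken to a lower surface by a repair, or by a band move or its inverse.*

*Proof.* Suppose not. Call a vertex *initial* if it is upper, or if it is neutral and has $z\le 8$. Any essential disc can be shrunk to miss the crossing arcs. So the hypotheses give a walk from an initial vertex to a lower one.

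Any such walk contains a sub-walk of the same kind whose interior vertices are neutral and have $z\ge9$. This sub-walk contains a neutral vertex, since upper and lower vertices are not adjacent. Choose such a sub-walk so that the largest weight $s$ of a neutral vertex is as small as possible.

Every neutral vertex of weight $s$ in the walk has $z\ge7$. This needs checking only for the first vertex. The second vertex is not lower, by our supposition, so it is neutral and has $z\ge9$. A move that does not increase weight increases $z$ by at most two, as required.

Consider a maximal run of neutral vertices of weight $s$. By Lemma 11, they all determine the same component $\mathcal D$ of $\mathcal K_{<s}$. A neutral vertex next to the run has smaller weight, and so lies in $\mathcal D$. A non-neutral vertex next to the run is joined to it by a band move, so its repairs lie in $\mathcal D$. These repairs have the same type as that vertex.

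If the run contains the first vertex, repair that vertex and delete all trivial spheres. The result lies in $\mathcal D$. It is not lower, by our supposition. So it is either upper or, by Lemma 10, neutral with $z\le8$. In both cases, it is initial.

We may therefore replace each run by a walk in its $\mathcal D$, adjusting the endpoints as above. All neutral vertices of the new walk have weight less than $s$. This contradicts the choice of $s$. $\square$

## 6. Lifting the link exterior

In this section, we prove Theorem 2. We will choose the set $A$ as we go, independently of the cover. Let $\hat M$ be any $A$-rigid cover. A surface *lifts* if its intersection with $M$ lifts to $\hat M$. This property is invariant under isotopy.

**Step 1.** Anchored curves.

Call the components of the preimages of $P_\pm$ *chambers*. A lift of a standard surface amounts to a choice of chamber for each curve, compatibly across each arc. A curve is *anchored* if its chamber contains $\hat u$ or $\hat v$. A curve of $S_-$ is *rich* if it has punctures on two different underpasses. The definition of rigidity gives the following.

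(A1) If an arc lies in a region of $A$, and one of its two curves is anchored, then so is the other.

(A2) If $A$ contains the four regions beside two such punctures of a rich curve, then that curve is anchored in every lift.

**Step 2.** Making all curves rich.

Suppose that a curve of $S_-$ meets an underpass twice. Then some curve contains two punctures that are consecutive along this underpass. Push the surface across the resulting bridge disc in $P_-$, and cap. We call this a *bridge removal*. It amounts to compressing along the frontier of the bridge disc and deleting a trivial sphere. The compression is essential, unless the component was itself a trivial sphere.

Starting with a standard surface, perform repairs and bridge removals as long as possible, deleting trivial spheres after each one. Each step reduces $x'$ or the weight, and none increases $x'$, so the process ends. By Lemma 9(a), every curve of $S_-$ is then rich.

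**Step 3.** The cost of a sequence of compressions.

Let $\Sigma_0$ be the neutral surface given by Proposition 12, with its trivial spheres deleted. Perform the move provided by that proposition, and continue as in Step 2. We obtain surfaces $\Sigma_0,\dots,\Sigma_n$. Suppose that $j\ge1$ of these steps involve essential compressions. By Lemma 8, these are all on the lower side.

*We claim that, after adding $O(j)$ regions to $A$, the surface $\Sigma_0$ lifts whenever $\Sigma_n$ does.*

Call a step *quiet* if it involves no essential compression and no curve of $S_-$ disappears. Call it *loud* otherwise. Let $q_i$ be the number of sparse curves that disappear at the step from $\Sigma_i$ to $\Sigma_{i+1}$.

Each step alters boundedly many arcs. So a step with an essential compression changes $z$ by at most $O(1)-q_i$. By Lemma 10, any other step changes $z$ by at most $-q_i$, and has $q_i\ge1$ if it is loud. Since $z(\Sigma_0)\le8$, we have $\sum q_i=O(j)$, and there are $O(j)$ loud steps.

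Working forwards, we *mark* some curves of $S_-$ and add regions to $A$. Initially, no curve is marked. At a quiet step, marks pass to the surviving curves, and $A$ is unchanged.

At a loud step, let $\Sigma_i^+$ be the new surface before its trivial spheres are deleted. Keep the marks on unaltered curves, and mark every curve of $S_-$ in $\Sigma_i^+$ that contains an altered arc. Add to $A$ the boundedly many regions in which arcs are altered.

The trivial spheres of $\Sigma_i^+$ are bounded in number, and they contain $O(1+q_i)$ curves of $S_-$. For each of these spheres, choose a minimal set of saddles connecting all its curves in $S_-$, and add the regions at those crossings to $A$. If the sphere is punctured, add the two regions beside one puncture as well. Its fundamental group is trivial or is generated by the meridian at that puncture. So, by (A1), it has a lift in which all its curves in $S_-$ are anchored.

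Finally, $\Sigma_n$ has $O(j)$ marked curves, and they are rich. Add four regions for each, as in (A2). In all, we have added $O(j)$ regions.

We now show, working backwards, that each $\Sigma_i$ has a lift in which all its marked curves are anchored. For $i=n$, this is (A2). At a quiet step, lift the isotopy of Lemma 10. It fixes part of each curve, so anchored curves remain anchored.

At a loud step, extend the lift of $\Sigma_{i+1}$ over the trivial spheres of $\Sigma_i^+$ as above. By (A1), every curve of $\Sigma_i^+$ containing an altered arc is anchored, whether it lies in $S_-$ or $S_+$. Now assign to each altered curve of $\Sigma_i$ the chamber containing $\hat u$ or $\hat v$, and to each unaltered curve its existing chamber.

This assignment is compatible across the unaltered arcs, because the chambers on both sides of them are unchanged. It is compatible across the altered arcs, because these lie in regions of $A$. So it defines the required lift, and the claim is proved.

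**Step 4.** Lifting a slab.

*We claim that, after adding $O(j(F))$ regions to $A$, the slab of $F$ lifts whenever $\partial_-W$ does.* The fundamental group of $F-L$ surjects onto that of the slab minus $L$, so it suffices to lift $F$.

If (†) fails, the two isotopic thin surfaces are incompressible and disjoint. So they bound a product region, which contains $F$, and no new regions are needed.

Otherwise, apply Step 3 with $\Sigma_*=F$. Each component of the resulting surface is as in Lemma 8, and is standard with $z=0$. If it has no essential lower disc, it is parallel to a component of $\partial_-W$, and so it lifts. If it has one, apply Step 3 to this component, and continue in the same way. Altogether, at most $j(F)$ essential compressions are performed. This proves the claim.

**Step 5.** Assembling the lifts.

Apply Step 2 to each thin surface. No essential compression can occur, so we obtain an isotopic surface with a rich curve. Add four regions to $A$, as in (A2). Then each thin surface has at most one lift.

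By $(*)$, the set $A$ now contains $O(x+1)$ regions. The slabs form an oriented tree. Applying Step 4 in the order given by the orientation, we deduce that every slab lifts. The lifts agree along the thin surfaces, by uniqueness. So they combine to give a section of $\hat M\to M$. Since $\hat M$ is connected, it has degree one.

This proves Theorem 2, and with it Theorem 1. $\square$
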